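\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ld}{\log\det}
\newcommand{\mA}{\mathbf A}\newcommand{\mB}{\mathbf B}
\newcommand{\mE}{\mathbf E}\newcommand{\mF}{\mathbf F}
\newcommand{\mH}{\mathbf H}\newcommand{\mI}{\mathbf I}
\newcommand{\mJ}{\mathbf J}\newcommand{\mK}{\mathbf K}
\newcommand{\mM}{\mathbf M}\newcommand{\mN}{\mathbf N}
\newcommand{\mP}{\mathbf P}\newcommand{\mQ}{\mathbf Q}
\newcommand{\mS}{\mathbf S}\newcommand{\mT}{\mathbf T}
\newcommand{\mU}{\mathbf U}\newcommand{\mV}{\mathbf V}
\newcommand{\mW}{\mathbf W}\newcommand{\mX}{\mathbf X}
\newcommand{\mY}{\mathbf Y}\newcommand{\mZ}{\mathbf Z}
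\newcommand{\mO}{\mathbf 0}
\newcommand{\Sg}{\boldsymbol\Sigma}
\newcommand{\Gm}{\boldsymbol\Gamma}
\newcommand{\uJ}{\underline{\mathbf J}}
\newcommand{\Gl}{G^{\mathrm{lin}}}
\newcommand{\Gi}{G^{\mathrm{ICT}}}

\begin{document}

\title{Interference Discounting: An Optimal Link-Separable
Surrogate for MIMO Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted sum-rate maximization in multi-input multi-output (MIMO)
interference networks is usually carried out by replacing each
log-determinant rate with a lower bound that separates across
transmitters. Fractional programming (FP), WMMSE, XMMSE and the matrix
surrogate-enhanced FP (SEFP) of Jiao \emph{et al.} all charge
interference at a linear price. The recent interference-conjugate
transform (ICT) and its matrix version are the tightest bounds of this
kind when the noise floor is ignored. Separability, however, does not
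require linearity. We construct the interference-discounting transform
(IDT), which accounts for the noise floor and charges strong
interference only logarithmically. Its surrogate dominates all of the
above pointwise, by an unbounded margin. Our main theorem shows that it
is the greatest link-separable lower bound among those that are exact
wherever the best linear-price bound is. This holds for any numbers of
antennas and streams, any noise covariance, and two or more interferers.
Without the exactness condition, no greatest bound exists. We also give
closed forms, a variant that still improves on the ICT and has convex
beamforming subproblems, and a matching-based scheduler. On an explicit
network, the linear-price methods stall at an arbitrarily small fraction
of the optimum, whereas one IDT iteration attains it.
\end{abstract}

\begin{IEEEkeywords}
Fractional programming, interference pricing, weighted sum rate,
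minorization-maximization, beamforming, scheduling.
\end{IEEEkeywords}

\section{Introduction}
Power control, beamforming and link scheduling are commonly posed as
weighted sum-rate (WSR) maximization. The problem is NP-hard even with
single antennas~\cite{LuoZhang}, so practical methods are iterative. The
weighted minimum mean-square error (WMMSE)
algorithm~\cite{Christensen,Shi} and fractional programming
(FP)~\cite{FP1,FPLinQ} follow the minorization-maximization (MM)
principle~\cite{MM}: they repeatedly maximize a lower bound that touches
the WSR at the current iterate. Their bound is \emph{link-separable},
meaning that each of its terms involves a single transmitter. This
permits parallel beamformer updates and, in FPLinQ~\cite{FPLinQ},
scheduling by bipartite matching.

Several recent works tighten the bound and keep this structure. Jiao,
Yi, Jin and Caire introduced surrogate-enhanced FP (SEFP) for scalar
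ratios~\cite{SEFPs} and then for matrix ratios~\cite{SEFP}. In the
latter paper they also proved that its surrogate equals that of the
XMMSE method of Yang and Zhao~\cite{XMMSE}. Khan~\cite{ICT} observed
that all these bounds are affine in the interference, with the classical
interference price~\cite{Huang} as slope. He found the greatest such
bound for one stream, the interference-conjugate transform (ICT).
Shen~\cite{EFP} extended it to several streams under the name enhanced
FP. To our knowledge, these last two are the best results to date.

Their optimality rests on two restrictions. The bound must be affine in
the interference-plus-noise covariance, and it must remain valid when
that covariance falls below the noise level. Neither is needed to
decouple the links. It is therefore natural to ask how far the surrogate
can be tightened when only link separability is kept. The contributions
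of this paper are as follows.
\begin{itemize}
\item We develop the interference-discounting transform (IDT), an exact
reformulation of weighted sum-log-determinant maximization
(Theorem~\ref{thm:idt}). Its surrogate dominates those
of~\cite{SEFP,ICT,EFP}. It has a closed form for one stream, and a
closed-form approximation with bounded error in general
(Theorem~\ref{thm:closed}).
\item We prove that the IDT surrogate is the greatest link-separable
lower bound that is exact wherever the best linear-price bound is
(Theorem~\ref{thm:opt}, the main result). Competing bounds need not be
concave, smooth or even continuous. We also show that the unconditional
version of this statement is false.
\item We apply the IDT to joint scheduling and beamforming in the
network model of~\cite{FPLinQ,SEFP}. We give a variant with convex
subproblems, and a network on which the gain over linear pricing is an
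unbounded factor.
\end{itemize}

Some of the tools are borrowed. Conjugating the rate in the interference
is the idea of~\cite{ICT,EFP}. Our second conjugation is a $c$-transform
in the sense of optimal transport~\cite{Villani}, which was used to
build MM surrogates in~\cite{Leger}. Step~1 of Appendix~\ref{app:opt}
parallels uniqueness arguments for Kantorovich potentials. The use of
Lagrange multipliers in Appendix~\ref{app:conj} is in the spirit of
channel enhancement~\cite{WSS}.

Section~\ref{sec:pre} reviews linear-price surrogates, and
Section~\ref{sec:idt} develops the IDT. Section~\ref{sec:opt} compares
it with earlier bounds and proves its optimality.
Section~\ref{sec:sched} treats scheduling and beamforming,
Section~\ref{sec:ex} presents the example, and Section~\ref{sec:con}
concludes.

\textbf{Notation:} $(\cdot)^H$ is the conjugate transpose and $\preceq$
is the Loewner order. $\|\cdot\|_F$ and $\|\cdot\|_2$ are the Frobenius
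and spectral norms. Scalar functions act on Hermitian matrices through
their eigenvalues. An underline denotes a collection of matrices.
Logarithms are natural.

\section{Preliminaries}\label{sec:pre}
We consider
\begin{equation}\label{eq:prob}
\max_{\mathbf x\in\mathcal X}\ \sum_{m=1}^M\omega_m
R\big(\mS_m(\mathbf x),\uJ_m(\mathbf x)\big),\qquad \omega_m\ge0,
\end{equation}
and drop the index $m$ when discussing one term. The rate is
\[
R(\mS,\uJ)=\ld(\mI+\mS^H\mF^{-1}\mS),\quad
\mF=\mN+\sum_{k=1}^L\mJ_k\mJ_k^H .
\]
Here $\mS\in\C^{n\times d}$ is the received signal matrix,
$\mJ_k\in\C^{n\times d}$ is that of interferer $k$, and $\mN\succ\mO$ is
the fixed noise covariance. A \emph{link-separable minorant} is a
function
\begin{equation}\label{eq:sep}
g(\mS,\uJ)=g_0(\mS)+\sum_{k=1}^Lg_k(\mJ_k)
\end{equation}
with real-valued terms and $g\le R$ for all $(\mS,\uJ)$. We write
\[
f(\mK,\mF)=\ld(\mF+\mK)-\ld\mF,
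\]
so that $R=f(\mS\mS^H,\mF)$.

\subsection{Linear-Price Surrogates}
For fixed auxiliary variables, the matrix SEFP
objective~\cite[Thm.~2]{SEFP} has the form
\begin{equation}\label{eq:linear}
g_0(\mS)-\tr(\mB\mF),\qquad\mB\succeq\mO,
\end{equation}
and lies below $f(\mS\mS^H,\mF)$ for all $\mS$ and all $\mF\succ\mO$.
The same is true of WMMSE, FP, XMMSE and enhanced FP. When such a bound
is tight at a point, differentiation in $\mF$ shows that $\mB$ is the
\emph{marginal price} $\mF^{-1}-(\mF+\mS\mS^H)^{-1}$ there. This matrix
has rank at most $d$.

Accordingly, we write $\mB=\mU\mU^H$, where $\mU\in\C^{n\times r}$ has
full column rank $r\le d$, and define the $r\times r$ matrices
\begin{gather*}
\mK=\mU^H\mS\mS^H\mU,\qquad \Sg=\mU^H\mN\mU,\\
\mZ_k=\mU^H\mJ_k\mJ_k^H\mU .
\end{gather*}
If $r=0$, all functions of these matrices are taken to be zero. For
$x\ge0$ let
\begin{gather*}
\varrho(x)=\tfrac12\big(x+\sqrt{x^2+4x}\big),\qquad
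\tau(x)=\frac{\varrho(x)}{1+\varrho(x)},\\
\Omega(x)=\log(1+\varrho(x))+\tau(x).
\end{gather*}
Then $\Omega(x)=\inf_{t>0}\{\log(1+x/t)+t\}$. For $x>0$ the unique
minimizer is $t=\tau(x)$, and $\Omega'(x)=1/\varrho(x)$~\cite{ICT}.

\begin{proposition}[ICT {\cite[Thm.~2]{ICT}, \cite[Eq.~(45)]{EFP}}]
\label{prop:ict}
We have
$\inf_{\mF\succ\mO}\{f(\mS\mS^H,\mF)+\tr(\mU^H\mF\mU)\}=\tr\Omega(\mK)$.
Hence the greatest bound of the form~\eqref{eq:linear} that is valid for
all $\mF\succ\mO$ is
\begin{equation}\label{eq:ict}
\Gi_{\mU}=\tr\Omega(\mK)-\tr\Sg-\sum_k\tr\mZ_k .
\end{equation}
\end{proposition}

\subsection{Why Is a Nonlinear Charge Nontrivial?}
The rate decays at most logarithmically in the interference, so a linear
charge is wasteful for strong interferers. In the scalar case one can
check that $\log(1+x/t)\ge\Omega(x)-c_0(t)$, where $c_0(t)=t$ for
$t\le1$ and $c_0(t)=1+\log t$ for $t>1$. Since $c_0$ is concave, this
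charge can be split among the interferers.

The obvious matrix analogue $\tr c_0(\Sg+\mZ)-\tr\Sg$ cannot be split,
because it is not subadditive in $\mZ$. Take $\Sg=\diag(1,0)$ and
$\mZ_\pm=\mathbf a_\pm\mathbf a_\pm^H$ with
$\mathbf a_\pm=(\epsilon,\pm1/\sqrt2)^T$. Each of the three matrices
$\Sg+\mZ_+$, $\Sg+\mZ_-$ and $\Sg+\mZ_++\mZ_-$ has exactly one
eigenvalue above $1$, equal to $1+2\epsilon^2+O(\epsilon^4)$. Each thus
saves $2\epsilon^4+O(\epsilon^6)$ relative to the linear charge, so the
two separate savings exceed the joint one. By continuity this persists
for nearby $\Sg\succ\mO$. A different construction is needed when noise
and interference do not commute.

\subsection{Properties of the Log-Determinant}
We use three standard facts.
\begin{enumerate}
\item[(P1)] $f(\cdot,\mF)$ is concave and nondecreasing. $f(\mK,\cdot)$
is convex and nonincreasing, with gradient $(\mF+\mK)^{-1}-\mF^{-1}$.
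\item[(P2)] If $\mO\prec\mX\preceq\mA$ and $\mW\succeq\mO$, then
\[
\ld(\mA+\mW)-\ld(\mX+\mW)\le\ld\mA-\ld\mX .
\]
\item[(P3)] $R\ge f(\mK,\Sg+\sum_k\mZ_k)$.
\end{enumerate}
Convexity and monotonicity in $\mF$ follow from the identity
$f(\mS\mS^H,\mF)=\int_0^1\tr[\mS^H(\mF+t\mS\mS^H)^{-1}\mS]\,dt$
used in~\cite{XMMSE,SEFP}. Property (P2) says that
$f(\mA-\mX,\mX+\mW)\le f(\mA-\mX,\mX)$. Property (P3) follows from
$\mF^{-1}\succeq\mU(\mU^H\mF\mU)^{-1}\mU^H$.

\section{The Interference-Discounting Transform}\label{sec:idt}
\subsection{The Transform}
Define the \emph{reward} and the \emph{charge} by
\begin{align}
\Psi(\mK)&=\min_{\mY\succeq\mO}\ f(\mK,\Sg+\mY)+\tr\mY,\label{eq:Psi}\\
C(\mZ)&=\min_{\mX,\mY}\ \tr\mY+\ld(\Sg+\mZ)-\ld\mX\label{eq:C}\\
&\quad\ \text{s.t. }\mY\succeq\mO,\ \ \mO\prec\mX\preceq\Sg+\mY,\ \
\mX\preceq\Sg+\mZ.\nonumber
\end{align}
Both are convex programs in $r\times r$ matrices with compact sublevel
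sets, so the minima are attained. In~\eqref{eq:C}, the interferer pays
the linear price for an amount $\mY$ of its choice and a logarithmic
price for the excess. The choices $(\mX,\mY)=(\Sg+\mZ,\mZ)$ and
$(\Sg,\mO)$ give
\begin{equation}\label{eq:Cbounds}
0\le C(\mZ)\le\min\{\tr\mZ,\ \ld(\mI+\Sg^{-1}\mZ)\}.
\end{equation}
The IDT surrogate and its linear-price counterpart are
\[
G_{\mU}=\Psi(\mK)-\sum_kC(\mZ_k),\qquad
\Gl_{\mU}=\Psi(\mK)-\sum_k\tr\mZ_k .
\]

\begin{theorem}[Interference-Discounting Transform]\label{thm:idt}
For every $\mU$ and every $(\mS,\uJ)$,
\begin{equation}\label{eq:valid}
\Gl_{\mU}\le G_{\mU}\le R .
\end{equation}
Write $\mS^H\mF^{-1}\mS=\boldsymbol\Xi\Gm\boldsymbol\Xi^H$, with
$\Gm\succ\mO$ diagonal and $\boldsymbol\Xi^H\boldsymbol\Xi=\mI$. Both
inequalities are equalities for
\begin{equation}\label{eq:Ustar}
\mU^\star=\mF^{-1}\mS\boldsymbol\Xi(\mI+\Gm)^{-1/2}.
\end{equation}
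Consequently, \eqref{eq:prob} is equivalent to
\[
\max_{\mathbf x\in\mathcal X,\ \underline{\mU}}\ \sum_m\omega_m
G_{\mU_m}\big(\mS_m(\mathbf x),\uJ_m(\mathbf x)\big).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:idt}.
\end{proof}

The matrix $\mU^\star\mU^{\star H}$ is the marginal price. The IDT
therefore uses the same price as SEFP and the ICT.

\subsection{Closed Forms}
For $0\le\nu\le1$, define
\begin{align*}
h_\nu(x)&=\begin{cases}\log(1+x/\nu),&(1-\nu)x<\nu^2,\\
\Omega(x)-\nu,&\text{otherwise},\end{cases}\\
c_\nu(z)&=\begin{cases}z,&z\le1-\nu,\\
1-\nu+\log(\nu+z),&\text{otherwise}.\end{cases}
\end{align*}
Since $\tau(x)<\nu$ exactly when $(1-\nu)x<\nu^2$, we have
$h_\nu(x)+\nu=\inf_{t>\nu}\{\log(1+x/t)+t\}\ge\Omega(x)$.

\begin{theorem}[Closed-Form IDT]\label{thm:closed}
Let $0\le\nu\le1$ satisfy $\nu\mI\preceq\Sg$, and put
$\delta=\tr(\Sg-\nu\mI)$. Then
\begin{align}
\tr h_\nu(\mK)-\delta&\le\Psi(\mK)\le\tr h_\nu(\mK),\label{eq:Psib}\\
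\tr c_\nu(\mZ)-\delta&\le C(\mZ)\le\tr c_\nu(\mZ).\label{eq:Cb}
\end{align}
Moreover, $C(\mZ)=\tr\mZ$ whenever $\Sg+\mZ\preceq\mI$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:closed}.
\end{proof}

Thus the closed-form surrogate
\[
G^\nu_{\mU}=\tr h_\nu(\mK)-\delta-\sum_k\tr c_\nu(\mZ_k)
\]
satisfies $G_{\mU}-(L+1)\delta\le G^\nu_{\mU}\le G_{\mU}$. For
$\mU=\mU^\star$ we have $\Sg\prec\mI$ by~\eqref{eq:anchor} below, so we
may take $\nu=\lambda_{\min}(\Sg)$. Then $\delta<r$. For a single stream
$\delta=0$ and $G^\nu_{\mU}=G_{\mU}$, whatever the number of antennas.

\subsection{MM Interpretation}
Compute each $\mU_m$ from~\eqref{eq:Ustar} at the current iterate, which
we call the \emph{anchor}. By Theorem~\ref{thm:idt},
$\sum_m\omega_mG_{\mU_m}$ minorizes the WSR and is tight at the anchor.
Any update that does not decrease this sum does not decrease the WSR.
The ICT is also tight at the anchor, as~\eqref{eq:anchor} shows. The
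same conclusion therefore holds for every surrogate between $\Gi_{\mU}$
and $G_{\mU}$.

\section{Interconnections and Optimality}\label{sec:opt}
\subsection{Comparison With SEFP and the ICT}
\begin{corollary}[Ordering of the Surrogates]\label{cor:order}
Let $Q$ be the WMMSE, FP, XMMSE, SEFP or enhanced FP surrogate of $R$ at
an anchor with $\mS\ne\mO$. Let $\mU=\mU^\star$ and
$\nu=\lambda_{\min}(\Sg)$. Then
\[
Q\le\Gi_{\mU}\le G^\nu_{\mU}\le G_{\mU}\le R,\qquad
\Gi_{\mU}\le\Gl_{\mU}.
\]
The inequality $\Gi_{\mU}\le G^\nu_{\mU}$ is strict exactly when $\mK$
has an eigenvalue below $\nu^2/(1-\nu)$ or some $\mZ_k$ has an
eigenvalue above $1-\nu$. The difference is unbounded.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:ict}, Theorems~\ref{thm:idt}
and~\ref{thm:closed}, and the identity
\begin{align*}
G^\nu_{\mU}-\Gi_{\mU}={}&\tr[h_\nu(\mK)+\nu\mI-\Omega(\mK)]\\
&+\sum_k\tr[\mZ_k-c_\nu(\mZ_k)],
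\end{align*}
in which every bracket is positive semidefinite. The bound
$\Gi_{\mU}\le\Gl_{\mU}$ is~\eqref{eq:Psib} with $\nu=0$.
\end{proof}

For a single-antenna link with current SINR $\gamma$, an interferer
receives a discount once its power plus the noise exceeds $1+1/\gamma$
times the current interference plus noise. At high SINR this threshold
is barely above the current level.

\subsection{The Greatest Link-Separable Enhancement}
The reward is by definition a conjugate of the rate. The following lemma
shows that the charge is in turn the conjugate of the reward, so it
cannot be lowered even against a single interferer.

\begin{lemma}[Conjugacy]\label{lem:conj}
For every $\mZ\succeq\mO$,
\[
C(\mZ)=\sup_{\mK\succeq\mO}\{\Psi(\mK)-f(\mK,\Sg+\mZ)\}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:conj}.
\end{proof}

\begin{theorem}[Optimality of the IDT]\label{thm:opt}
Let $L\ge2$, fix $\mU$, and let $g$ be a link-separable minorant.
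\begin{enumerate}
\item[(a)] If $g_k(\mJ_k)=-\tr\mZ_k$ for all $k\ge1$, then
$g\le\Gl_{\mU}$.
\item[(b)] Suppose that $g$ is exact wherever $\Gl_{\mU}$ is, in the
sense that for every sequence of points $(\mS,\uJ)$,
\begin{equation}\label{eq:E}
R-\Gl_{\mU}\to0\quad\Longrightarrow\quad R-g\to0 .
\end{equation}
Then $g\le G_{\mU}$ everywhere.
\end{enumerate}
Since $G_{\mU}$ satisfies~\eqref{eq:E}, it is the greatest
link-separable minorant that does.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:opt}.
\end{proof}

Part~(a) is the noise-aware version of Proposition~\ref{prop:ict}. By
(a), condition~\eqref{eq:E} holds for any $g$ that is at least as tight
as every linear-price minorant with price $\mU\mU^H$. It also holds if
merely $R-g\le\kappa(R-\Gl_{\mU})$ for some constant $\kappa$, however
large. No such $g$ exceeds the IDT at even one point. In particular, the
only link-separable minorant with $g\ge G_{\mU}$ is $G_{\mU}$ itself.

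One might hope to gain by bounding the whole WSR at once, rather than
receiver by receiver. With enough transmit antennas this does not help.

\begin{corollary}[Network-Level Optimality]\label{cor:net}
Consider $M\ge3$ links with beamformers $\mV_i$, in which receiver $j$
has signal $\mH_{jj}\mV_j$ and interferers $\mH_{ji}\mV_i$, $i\ne j$.
Suppose that, for each $i$, the matrix obtained by stacking
$\mH_{1i},\dots,\mH_{Mi}$ has full row rank. If
\[
\sum_j\omega_j\Gl_{\mU_j}\le\sum_ig_i(\mV_i)\le\sum_j\omega_jR_j
\]
for all $\underline{\mV}$, then
$\sum_ig_i(\mV_i)\le\sum_j\omega_jG_{\mU_j}$ for all $\underline{\mV}$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:opt}.
\end{proof}

\subsection{Limits of the Optimality}
The strongest conceivable statement would drop~\eqref{eq:E} and require
only tightness at the anchor. That statement is false.

\begin{proposition}[No Unconditional Optimum]\label{prop:no}
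Let $L\ge2$ and fix an anchor with $\mS\ne\mO$. The link-separable
minorants that are tight at the anchor have no greatest element.
\end{proposition}
\begin{proof}
Let $\mU=\mU^\star$, let $\beta$ exceed the value of $\Psi(\mK)$ at the
anchor, and put
\[
g^\beta=\min\{\Psi(\mK),\beta\}-\sum_k\min\{C(\mZ_k),\beta\}.
\]
If some $C(\mZ_k)\ge\beta$, then $g^\beta\le0\le R$. Otherwise
$g^\beta\le G_{\mU}\le R$. At the anchor $G_{\mU}=R\ge0$, so every
$C(\mZ_k)\le\Psi(\mK)<\beta$ and $g^\beta$ is tight. By~\eqref{eq:Cb},
$C$ is unbounded, so $g^\beta>G_{\mU}$ when $\mS$ is held at the anchor
and $\mJ_1$ is suitably large. A greatest element would dominate
$G_{\mU}$, hence equal it by Theorem~\ref{thm:opt}, and would then fail
to dominate $g^\beta$.
\end{proof}

\begin{remark}[Scope]
Like the transforms in~\cite{SEFP,ICT,EFP}, the IDT does not use the
feasible set. If power budgets guarantee $\Psi(\mK)\le\beta$, then
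$g^\beta\ge G_{\mU}$ on that set. We do not determine the best
budget-dependent bound.
\end{remark}

\begin{remark}[Where the gain lies]
Suppose $\sum_k\mZ_k\succ\mO$ at the anchor. By~\eqref{eq:anchor} and
continuity, $\Sg+\mZ_k\prec\mI$ and $\tau(\mK)\succ\Sg$ nearby. There
$C(\mZ_k)=\tr\mZ_k$, and $\mY=\tau(\mK)-\Sg$ solves~\eqref{eq:Psi}, so
$G_{\mU}=\Gi_{\mU}$. By Theorem~\ref{thm:opt}, no minorant
satisfying~\eqref{eq:E} improves on the ICT near such an anchor. The
gain then concerns large moves, such as scheduling a new transmitter.
\end{remark}

\section{Joint Scheduling and Beamforming via the IDT}\label{sec:sched}
\subsection{System Model and Problem Formulation}
We use the flexible-association model of~\cite{FPLinQ,SEFP}. Receiver
$j$ may be served by a transmitter $i\in\mathcal K_j$, with weight
$\omega_{ji}\ge0$. The channel is $\mH_{ji}$, and the beamformer $\mV_i$
has $d$ columns and satisfies $\|\mV_i\|_F^2\le P_i$. A schedule is a
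matching $\mathcal M$ of receivers to transmitters, and unmatched
transmitters are silent. The objective is
$\sum_{(j,i)\in\mathcal M}\omega_{ji}R_j$, where the interferers of
receiver $j$ are the other scheduled transmitters.

\subsection{Iterative Optimization via the IDT}
\subsubsection{Edge-wise decomposition}
If receiver $j$ is currently served by $i$ and $\omega_{ji}>0$, let
$\mU_j=\sqrt{\omega_{ji}}\,\mU^\star$, with $\mU^\star$ computed at
receiver $j$. Otherwise let $\mU_j$ be empty. For $\omega>0$, write
$\Psi_{j,\omega}(\mS)=\omega\Psi(\mK)$ and
$C_{j,\omega}(\mJ)=\omega C(\mU^H\mJ\mJ^H\mU)$, both evaluated at
receiver $j$ with $\mU=\mU_j/\sqrt\omega$. Set both to zero for
$\omega=0$. With $\bar\omega_k=\max_i\omega_{ki}$, the score of edge
$(j,i)$ is
\begin{equation}\label{eq:score}
\lambda_{ji}(\mV)=\Psi_{j,\omega_{ji}}(\mH_{ji}\mV)
-\sum_{k\ne j}C_{k,\bar\omega_k}(\mH_{ki}\mV).
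\end{equation}
The \emph{linear score} $\lambda^{\mathrm{lin}}_{ji}$ is obtained by
replacing each charge with $\|\mU_k^H\mH_{ki}\mV\|_F^2$.

\begin{proposition}[Edge Decomposition]\label{prop:edge}
For all schedules and beamformers,
\[
\sum_{(j,i)\in\mathcal M}\!\lambda^{\mathrm{lin}}_{ji}(\mV_i)\le
\!\sum_{(j,i)\in\mathcal M}\!\lambda_{ji}(\mV_i)\le
\!\sum_{(j,i)\in\mathcal M}\!\omega_{ji}R_j ,
\]
with equalities at the current iterate.
\end{proposition}
\begin{proof}
Rescaling $\mX$ and $\mY$ in~\eqref{eq:C} shows that $C_{j,\omega}$ is
the minimum of $\tr\mY+\omega[\ld(\Sg+\mZ)-\ld\mX]$, with $\Sg$ and
$\mZ$ formed from $\mU_j$. The bracket is nonnegative. Hence
$C_{j,\omega}(\mJ)$ is nondecreasing in $\omega$ and lies between $0$
and $\|\mU_j^H\mJ\|_F^2$. Apply Theorem~\ref{thm:idt} at each served
receiver, raise the weight in its charges to $\bar\omega_j$, and
subtract the nonnegative charges of the idle receivers. Grouping terms
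by transmitter gives the inequalities. The left side is tight at the
current iterate by Theorem~\ref{thm:idt}.
\end{proof}

\begin{algorithm}[t]
\caption{IDT-Based Scheduling and Beamforming}\label{alg}
\begin{algorithmic}[1]
\State Choose a feasible schedule and feasible beamformers;
\Repeat
\State Compute every $\mU_j$;
\State For each edge $(j,i)$, choose a feasible $\widetilde{\mV}_{ji}$
that scores at least as much as the current beamformer if the edge is
scheduled;
\State Find a maximum-weight matching for the weights
$\lambda_{ji}(\widetilde{\mV}_{ji})$, and adopt it with its beamformers;
\Until{the WSR converges}
\end{algorithmic}
\end{algorithm}

By Proposition~\ref{prop:edge}, the WSR is nondecreasing under
Algorithm~\ref{alg}, whose matching step follows~\cite{FPLinQ,SEFP}.
Each receiver's term in the surrogates of FPLinQ~\cite{FPLinQ} and
SEFPLinQ~\cite{SEFP} has the form~\eqref{eq:linear} with
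$\mB=\mU_j\mU_j^H$. By the definition of $\Psi$ and
Proposition~\ref{prop:ict}, these surrogates lie below the sum of linear
scores. Rescoring their tentative beamformers with~\eqref{eq:score}
therefore never lowers the WSR that the matching step certifies.

\subsubsection{Tentative beamformers}
With single-antenna transmitters, maximizing~\eqref{eq:score} is a
one-dimensional search. In general the score is not concave, and we do
not claim that it can be maximized efficiently. Part of the discount can
be kept within a convex program, however. For $0\le\nu\le1/2$ put
$\theta=\sqrt{1-\nu}$ and
\[
\eta_\nu(z)=\begin{cases}z,&z\le\theta^2,\\
2\theta\sqrt z-\theta^2,&z>\theta^2.\end{cases}
\]
This is Huber's function~\cite{Huber} of the amplitude $\sqrt z$.

\begin{proposition}[Convex Variant]\label{prop:cvx}
Let $0\le\nu\le1/2$ and $\nu\mI\preceq\Sg$.
\begin{enumerate}
\item[(a)] The surrogate $\tr\Omega(\mK)-\tr\Sg-\sum_k\tr\eta_\nu(\mZ_k)$
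lies between $\Gi_{\mU}$ and $G_{\mU}$. It exceeds $\Gi_{\mU}$ whenever
some $\|\mZ_k\|_2>1-\nu$.
\item[(b)] With this reward and charge in place of $\Psi$ and $C$,
maximizing~\eqref{eq:score} under the power constraint is equivalent to
a convex program.
\item[(c)] Suppose $\Sg=\nu\mI$, and write $\mZ=\mU^H\mJ\mJ^H\mU$. Then
$\tr\eta_\nu(\mZ)$ is the least convex function of $\mJ$ that lies
between $C(\mZ)$ and $\tr\mZ$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:cvx}.
\end{proof}

\begin{remark}[Reweighting]
Hadamard's inequality in an eigenbasis of $\mZ$ gives
\[
\tr c_\nu(\mZ)=\min_{\mO\prec\mM\preceq\mI}
\{\tr[\mM(\nu\mI+\mZ)]-\ld\mM\}-r\nu .
\]
The minimizer has eigenvalues $\min\{1,1/(\nu+z)\}$, where $z$ runs over
those of $\mZ$. For fixed $\mM$, the transmitter faces the discounted
linear price $\mU\mM\mU^H$, to which the beamformer updates
of~\cite{SEFP,EFP} apply. It can alternate the two updates locally,
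without new feedback from the receivers.
\end{remark}

\section{An Exactly Solvable Network}\label{sec:ex}
We report no simulations. Instead we show on one family of networks that
the tighter bound can change the outcome by an unbounded factor.

Take single antennas, unit noise, receivers $1,2$ and transmitters
$a,b,c$, with $\mathcal K_1=\{a\}$ and $\mathcal K_2=\{b,c\}$. Let
\[
|H_{1a}|^2=|H_{2b}|^2=|H_{2c}|^2=1,\qquad|H_{1c}|^2=4,
\]
with all other gains zero. The budgets are $P_a=P_b=1$ and $P_c=P\ge32$.
The weights are $\omega_{1a}=1$ and $\omega_{2b}=\omega_{2c}=2$. Start
with $a$ and $b$ at full power, which gives WSR $3\log2$.

\begin{proposition}[Unbounded Separation]\label{prop:ex}
Any MM method whose surrogate is tight at the iterate and lies below the
sum of linear scores keeps the initial schedule and powers forever. This
includes FPLinQ, SEFPLinQ and the ICT. One iteration of
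Algorithm~\ref{alg} with maximized scores reaches the global optimum,
which exceeds $2\log(1+P)$.
\end{proposition}
\begin{proof}
At both receivers $|U^\star|^2=\Sigma=1/2$, so $\Psi=h_{1/2}$ and
$C=c_{1/2}$. As functions of the transmit power $p\le1$, the scores of
$(1,a)$ and $(2,b)$ are $\log(1+p)$ and $2\log(1+p)$, with either kind
of charge. Since $h_{1/2}(p/2)\le\log(1+p)$,
\[
\lambda^{\mathrm{lin}}_{2c}(p)=2h_{1/2}(p/2)-2p\le0 .
\]
The initial schedule and powers are thus the unique maximizer of the sum
of linear scores, and hence of any smaller surrogate that is tight
there. The second matching in FPLinQ and SEFPLinQ only reassigns active
transmitters, so it changes nothing.

For $p\ge1$, the IDT score is
\[
\lambda_{2c}(p)=2\Omega(p/2)-\tfrac32-\log(2p+\tfrac12).
\]
Its derivative is $1/\varrho(p/2)-1/(p+\frac14)$, which is positive for
$p\ge3/2$ because $\varrho(x)<x+1$. For $p\le3/2$ we have
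$\lambda_{2c}(p)\le2\log\frac52<1.84$. From $\Omega(x)\ge1+\log x$ we get
\[
\lambda_{2c}(P)\ge\tfrac12+\log\frac{P^2}{8P+2}>1.87>2\log2 .
\]
So the algorithm schedules $a$ and $c$ at full power.

A schedule without $c$ achieves at most $3\log2$. A schedule with $c$ at
power $p$ achieves at most
$\phi(p)=2\log(1+p)+\log(1+\frac1{1+4p})$. Since
$\phi'(p)=\frac2{1+p}-\frac4{(1+4p)(2+4p)}\ge0$, the optimum is
$\phi(P)$, which is the value reached.
\end{proof}

\section{Conclusion}\label{sec:con}
Decoupling the links does not require a linear interference price. The
IDT adds a noise-aware reward and a logarithmic discount to the ICT, and
so tightens SEFP and its successors. It is the greatest link-separable
minorant that remains exact wherever the best linear-price bound is, and
without such a condition there is no greatest one. The best
budget-dependent bounds, the complexity of maximizing the exact edge
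score, and the size of the gain on random networks remain open.

\appendices
\section{Proof of Theorem~\ref{thm:idt}}\label{app:idt}
The first inequality in~\eqref{eq:valid} follows
from~\eqref{eq:Cbounds}. For the second, let $(\mX,\mY)$ be optimal
in~\eqref{eq:C} and let $\mW\succeq\mO$. Using $\mX\preceq\Sg+\mZ$, and
then (P1) and (P2),
\begin{align}
&f(\mK,\mW+\Sg+\mZ)\nonumber\\
&\ \ge\ld(\mK+\mW+\mX)-\ld(\mW+\Sg+\mZ)\nonumber\\
&\ =f(\mK,\mW+\mX)\nonumber\\
&\qquad-[\ld(\mW+\Sg+\mZ)-\ld(\mW+\mX)]\nonumber\\
&\ \ge f(\mK,\mW+\Sg+\mY)-[\ld(\Sg+\mZ)-\ld\mX]\nonumber\\
&\ =f(\mK,\mW+\Sg+\mY)+\tr\mY-C(\mZ).\label{eq:swap}
\end{align}
The matrix $\mY$ does not depend on $\mW$, so the interferers can be
exchanged one at a time. Let $\mY_k$ be optimal for $\mZ_k$. Start from
(P3) and apply~\eqref{eq:swap} for $k=1,\dots,L$ with
$\mW=\sum_{l<k}\mY_l+\sum_{l>k}\mZ_l$. This yields
\[
R\ge f\Big(\mK,\Sg+\sum_k\mY_k\Big)+\sum_k\tr\mY_k-\sum_kC(\mZ_k)
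\ge G_{\mU}.
\]

Now let $\mU=\mU^\star$. If $\mS=\mO$, all three quantities vanish.
Otherwise, direct substitution gives
\begin{equation}\label{eq:anchor}
\Sg+\sum_k\mZ_k=\Gm(\mI+\Gm)^{-1},\qquad\mK=\Gm^2(\mI+\Gm)^{-1}.
\end{equation}
In particular, $\mU^\star$ has full column rank. The two matrices
in~\eqref{eq:anchor} sum to $\Gm$. The gradient of $f(\mK,\cdot)$ at the
first is therefore $\Gm^{-1}-(\mI+\Gm)\Gm^{-1}=-\mI$. By convexity,
$\mY=\sum_k\mZ_k$ solves~\eqref{eq:Psi}, and
$\Gl_{\mU}=\ld(\mI+\Gm)=R$. Since $\varrho(\mK)=\Gm$, we also have
$\Gi_{\mU}=R$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}
We may assume $\nu>0$, since the case $\nu=0$ follows by letting
$\nu\downarrow0$.

\emph{Reward.} Consider minimizing $f(\mK,\nu\mI+\mY)+\tr\mY$ over
$\mY\succeq\mO$, in a basis in which $\mK$ is diagonal. Let $\mY$ be the
diagonal matrix of scalar minimizers. The gradient at $\mY$ is diagonal
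and nonnegative, and it vanishes in the entries where $\mY$ is positive.
By convexity $\mY$ is optimal, and the minimum is $\tr h_\nu(\mK)$. The
upper bound in~\eqref{eq:Psib} now follows from
$f(\mK,\Sg+\mY)\le f(\mK,\nu\mI+\mY)$. For the lower bound, put
$\mY'=\mY+\Sg-\nu\mI\succeq\mO$ and note that
\[
f(\mK,\Sg+\mY)+\tr\mY=f(\mK,\nu\mI+\mY')+\tr\mY'-\delta .
\]

\emph{Charge.} Obtain $\mY$ from $\mZ$ by capping its eigenvalues at
$1-\nu$, and take $\mX=\Sg+\mY$. By (P2) with $\mW=\Sg-\nu\mI$,
\[
C(\mZ)\le\tr\mY+\ld(\nu\mI+\mZ)-\ld(\nu\mI+\mY),
\]
and the right side equals $\tr c_\nu(\mZ)$. Conversely, every feasible
pair has $\tr\mY\ge\tr\mX-\tr\Sg$, and the ordered eigenvalues of $\mX$
are at most those of $\Sg+\mZ$. Since
$\min_{0<x\le t}\{x-\log x\}+\log t=c_0(t)$, we obtain
\begin{equation}\label{eq:Clow}
C(\mZ)\ge\tr c_0(\Sg+\mZ)-\tr\Sg .
\end{equation}
The function $c_0$ is increasing and $c_0(\nu+z)=\nu+c_\nu(z)$. The
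right side of~\eqref{eq:Clow} is thus at least $\tr c_\nu(\mZ)-\delta$.
If $\Sg+\mZ\preceq\mI$, it equals $\tr\mZ$, which with
\eqref{eq:Cbounds} proves the last claim.\hfill$\square$

\section{Proof of Lemma~\ref{lem:conj}}\label{app:conj}
Inequality~\eqref{eq:swap} with $\mW=\mO$ shows that the supremum is at
most $C(\mZ)$. For the converse, put $\mA=\Sg+\mZ$ and let $(\mX,\mY)$
be optimal in~\eqref{eq:C}. The program is convex and $(\Sg/2,\mI)$ is
strictly feasible, so the KKT conditions hold. Let $\mP,\mQ\succeq\mO$
be the multipliers of $\mX\preceq\Sg+\mY$ and $\mX\preceq\mA$.
Stationarity in $\mY$ shows that the multiplier of $\mY\succeq\mO$ is
$\mI-\mP$. Hence
\begin{gather*}
\mX^{-1}=\mP+\mQ,\qquad\mP\preceq\mI,\qquad\tr[\mQ(\mA-\mX)]=0,\\
\tr[\mP(\mX-\Sg)]=\tr(\mP\mY)=\tr\mY .
\end{gather*}
For $0<\epsilon<1$ let $\mQ_\epsilon=\mQ+\epsilon\mP$. Then
$\epsilon\mX^{-1}\preceq\mQ_\epsilon\preceq\mX^{-1}$, so
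$\mK=\mQ_\epsilon^{-1}-\mX$ is well defined and positive semidefinite.

The gradient of $f(\mK,\cdot)$ at $\mX$ is
$\mQ_\epsilon-\mX^{-1}=-(1-\epsilon)\mP$. By convexity and
$\mP\preceq\mI$, every $\mY'\succeq\mO$ satisfies
\begin{align*}
&f(\mK,\Sg+\mY')+\tr\mY'\\
&\quad\ge f(\mK,\mX)-(1-\epsilon)\tr[\mP(\Sg+\mY'-\mX)]+\tr\mY'\\
&\quad\ge f(\mK,\mX)+(1-\epsilon)\tr\mY .
\end{align*}
The last expression is therefore a lower bound on $\Psi(\mK)$. Next, by
concavity of $\ld$,
\begin{align*}
\ld(\mA+\mK)-\ld(\mX+\mK)&\le\tr[\mQ_\epsilon(\mA-\mX)]\\
&=\epsilon\tr[\mP(\mA-\mX)].
\end{align*}
Combining the two estimates gives
\[
\Psi(\mK)-f(\mK,\mA)\ge C(\mZ)-\epsilon\tr\mY-\epsilon\tr[\mP(\mA-\mX)].
\]
Letting $\epsilon\downarrow0$ completes the proof.\hfill$\square$

\section{Proofs of Theorem~\ref{thm:opt} and Corollary~\ref{cor:net}}
\label{app:opt}
Put $\Delta=R-\Gl_{\mU}\ge0$. We first identify where $\Delta$ is small.

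\emph{Fixed signal.} Complete $\mU$ to an invertible matrix $\mT$ with
$\mT^H\mN\mT=\diag(\Sg,\mI)$. Replacing $\mS,\mJ_k,\mN$ by
$\mT^H\mS,\mT^H\mJ_k,\mT^H\mN\mT$ leaves $R$ unchanged. We may thus
assume that $\mN=\diag(\Sg,\mI)$ and $\mU=[\mI\ \mO]^H$. Split $\mS$
into its first $r$ rows $\mS'$ and its remaining rows $\mS''$, so that
$\mK=\mS'\mS'^H$.

For an $r\times r$ matrix $\mY\succeq\mO$, a matrix
$\mE\in\C^{(n-r)\times d}$ and $t>0$, let $\uJ(\mY,\mE,t)$ consist of
\[
\mJ_1=\begin{bmatrix}[\mY^{1/2}\ \mO]\\ \mO\end{bmatrix},\quad
\mJ_2=\begin{bmatrix}\mO\\ t\mE\end{bmatrix},\quad
\mJ_k=\mO\ \ (k>2).
\]
Then $\mF=\diag(\Sg+\mY,\mI+t^2\mE\mE^H)$, and
$\mE^H(\mI+t^2\mE\mE^H)^{-1}\mE\preceq t^{-2}\mI$. Consequently, if
$\mS''\in\{\mO,\mE\}$, then
\begin{equation}\label{eq:lim}
\lim_{t\to\infty}\Delta(\mS,\uJ(\mY,\mE,t))=D(\mK,\mY),
\end{equation}
where $D(\mK,\mY)=f(\mK,\Sg+\mY)+\tr\mY-\Psi(\mK)\ge0$. Choose a
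minimizer $\mY(\mK)$ of~\eqref{eq:Psi} for each $\mK$. Then
$D(\mK,\mY(\mK))=0$, so
\begin{equation}\label{eq:inf1}
\inf_{\uJ}\Delta(\mS,\uJ)=0\quad\text{for every }\mS .
\end{equation}

\emph{Fixed interferer.} Fix $\mJ_k$ and set the other interferers to
zero. Given any $r\times r$ matrix $\mK\succeq\mO$, take
$\mS=\mF\mU(\Sg+\mZ_k)^{-1}[\mK^{1/2}\ \mO]$. Then
$\mU^H\mS\mS^H\mU=\mK$ and $R=f(\mK,\Sg+\mZ_k)$. Lemma~\ref{lem:conj}
now gives
\begin{equation}\label{eq:inf2}
\inf_{\mS}\Delta(\mS,\mO,\dots,\mJ_k,\dots,\mO)\le\tr\mZ_k-C(\mZ_k).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:opt}}
In case (a), $g_0(\mS)-\Psi(\mK)\le\Delta(\mS,\uJ)$ for every $\uJ$, and
the claim follows from~\eqref{eq:inf1}.

In case (b), write $u=g-\Gl_{\mU}=u_0(\mS)+\sum_ku_k(\mJ_k)$, and move
constants into $u_0$ so that $u_k(\mO)=0$ for $k\ge1$. We have
$u\le\Delta$. By~\eqref{eq:E}, $u\to0$ along every sequence on which
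$\Delta\to0$. Since $\Delta$ vanishes at the origin, $u_0(\mO)=0$.

\emph{Step 1: $u_0$ vanishes identically.} Let $\mS_a,\mS_b$ be signals
whose lower blocks both lie in $\{\mO,\mE\}$ for some $\mE$. For
$\uJ=\uJ(\mY(\mK_a),\mE,t)$,
\[
u_0(\mS_b)-u_0(\mS_a)\le\Delta(\mS_b,\uJ)-u(\mS_a,\uJ).
\]
As $t\to\infty$, \eqref{eq:lim} gives $\Delta(\mS_a,\uJ)\to0$ and hence
$u(\mS_a,\uJ)\to0$. Applying~\eqref{eq:lim} to $\mS_b$ as well, we get
\begin{equation}\label{eq:incr}
u_0(\mS_b)-u_0(\mS_a)\le D(\mK_b,\mY(\mK_a)).
\end{equation}
If $\mK_a=\mK_b$, the right side is zero, and by symmetry
$u_0(\mS_a)=u_0(\mS_b)$. So $u_0(\mS)$ is unchanged when $\mS$ is
replaced by the signal with upper block $[\mK^{1/2}\ \mO]$ and lower
block $\mO$. Thus $u_0(\mS)=w(\mK)$ for some function $w$ with
$w(\mO)=0$, and $w(\mK_b)-w(\mK_a)\le D(\mK_b,\mY(\mK_a))$ for all
$\mK_a,\mK_b\succeq\mO$.

Fix $\mK$ and an integer $m\ge1$. For $0\le i\le m+1$ put
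$\mK_i=(i/m)\mK$, $\mY_i=\mY(\mK_i)$ and $\psi_i=\Psi(\mK_i)$. The
function $f(\cdot,\Sg+\mY_i)+\tr\mY_i$ is concave and equals $\psi_i$ at
$\mK_i$. Therefore, for $1\le i\le m$,
\[
D(\mK_{i+1},\mY_i)+D(\mK_{i-1},\mY_i)\le2\psi_i-\psi_{i+1}-\psi_{i-1}.
\]
The right sides sum to $(\psi_1-\psi_0)-(\psi_{m+1}-\psi_m)$. Since
$\psi_0=0$ and $\Psi$ is nondecreasing, this is at most $\psi_1$. Also
$\mY_0=\mO$, so $D(\mK_1,\mY_0)=f(\mK_1,\Sg)-\psi_1$. Telescoping $w$ in
both directions along $\mK_0,\dots,\mK_m$, and using $D\ge0$, we obtain
\begin{align*}
-w(\mK)&\le\sum_{i=1}^{m}D(\mK_{i-1},\mY_i)\le\psi_1\le f(\mK_1,\Sg),\\
w(\mK)&\le\sum_{i=0}^{m-1}D(\mK_{i+1},\mY_i)\le f(\mK_1,\Sg).
\end{align*}
As $m\to\infty$, $f(\mK/m,\Sg)\to0$. Hence $w(\mK)=0$.

\emph{Step 2: bounding the other terms.} By Step~1, for every $\mS$,
\[
u_k(\mJ_k)=u(\mS,\mO,\dots,\mJ_k,\dots,\mO)
\le\Delta(\mS,\mO,\dots,\mJ_k,\dots,\mO).
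\]
By~\eqref{eq:inf2}, $u_k(\mJ_k)\le\tr\mZ_k-C(\mZ_k)$. Summing over $k$
gives $g\le G_{\mU}$. Finally, $G_{\mU}$ satisfies~\eqref{eq:E} because
$0\le R-G_{\mU}\le\Delta$.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:net}}
The difference $\sum_ig_i-\sum_j\omega_j\Gl_{\mU_j}$ is nonnegative and
has the form $\sum_iu_i(\mV_i)$. The infima of the $u_i$ are finite and
have a nonnegative sum, so after moving constants each $u_i\ge0$. Hence
$u_i(\mV_i)$ is at most the infimum of $\sum_j\omega_j\Delta_j$ over the
other beamformers.

By the rank assumption, the blocks $\mH_{jk}\mV_k$ with $k\ne i$ can be
chosen independently. Each occurs only in $\Delta_j$, so the infimum
splits over $j$. Use~\eqref{eq:inf1} for $j=i$ and~\eqref{eq:inf2} for
$j\ne i$. This gives
\[
u_i(\mV_i)\le\sum_{j\ne i}\omega_j[\tr\mZ_{ji}-C_j(\mZ_{ji})],
\]
where $\mZ_{ji}=\mU_j^H\mH_{ji}\mV_i\mV_i^H\mH_{ji}^H\mU_j$ and $C_j$ is
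the charge of receiver $j$. Summing over $i$ proves the
claim.\hfill$\square$

\section{Proof of Proposition~\ref{prop:cvx}}\label{app:cvx}
(a) For $z>\theta^2$ we have $z-\eta_\nu(z)=(\sqrt z-\theta)^2>0$. The
function $\sqrt z+\nu/\sqrt z$ is increasing for $z\ge\nu$ and equals
$1/\theta$ at $z=\theta^2\ge\nu$. Hence $c_\nu'(z)=1/(\nu+z)$ is at most
$\eta_\nu'(z)=\theta/\sqrt z$ for $z\ge\theta^2$, and so
$c_\nu\le\eta_\nu$. Now apply~\eqref{eq:Cb}, and~\eqref{eq:Psib} with
$\nu=0$.

(b) By von Neumann's trace inequality, for $\mA\in\C^{r\times d}$,
\begin{equation}\label{eq:hub}
\tr\eta_\nu(\mA\mA^H)=\max_{\|\mP\|_2\le\theta}
\{2\Re\tr(\mP^H\mA)-\|\mP\|_F^2\}.
\end{equation}
Each charge is therefore convex in $\mV$. The score and the power
constraint are unchanged when $\mV$ is multiplied on the right by a
unitary matrix. As in~\cite[Sec.~VI]{EFP}, the polar decomposition lets
us impose the convex constraint $\mU^H\mH_{ji}\mV=[\mX\ \mO]$ with
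$\mX\succeq\mO$. Up to a constant, the reward is then a nonnegative
multiple of $\tr\Omega(\mX^2)$. The function $x\mapsto\Omega(x^2)$ has
the decreasing derivative $\sqrt{x^2+4}-x$ on $x>0$. It is thus concave,
and so is the associated trace function of $\mX\succeq\mO$.

(c) Let $\chi$ be convex with $C(\mZ)\le\chi(\mJ)\le\|\mU^H\mJ\|_F^2$.
Given $\mP$ with $\|\mP\|_2\le\theta$, choose $\mJ_0$ with
$\mU^H\mJ_0=\mP$. By Theorem~\ref{thm:closed}, the two bounds on $\chi$
agree at $\mJ_0$. A subgradient of $\chi$ at $\mJ_0$ is then a
subgradient of the quadratic upper bound, and so equals its gradient.
Hence $\chi(\mJ)\ge2\Re\tr(\mP^H\mU^H\mJ)-\|\mP\|_F^2$ for all $\mJ$.
Maximizing over $\mP$ and using~\eqref{eq:hub} gives
$\chi(\mJ)\ge\tr\eta_\nu(\mZ)$.\hfill$\square$

\end{document}
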